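\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Deformations of periodic translation surfaces and the lattice property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D40, 37E35, 32G15}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\GL{\mathit{GL}}
\def\hol{\mathit{hol}}
\def\M{\mathcal{M}}
\def\U{\mathcal{U}}
\def\T{\mathcal{T}}
\def\K{\mathcal{K}}
\def\Cyl{\mathcal{C}}
\def\sm{\smallsetminus}

\begin{document}
\begin{abstract}
Some infinite translation surfaces with the lattice property can be deformed without changing the combinatorics of their geodesics. A converse is proven for abelian covers of closed surfaces. If a deformation opens a direction into an interval, as the known ones do, then the closed surface has the lattice property or covers a torus with two marked points. Both cases occur, and in each stratum only finitely many affine classes fall outside the second. For $\Z$-covers, the lattice property is forced. All abelian covers of a generic surface are determined by their geodesics, except when the surface is a twice-marked torus.
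\end{abstract}
\maketitle

In this paper, we ask why some infinite translation surfaces are not determined by their geodesics. A closed translation surface is determined, up to affine maps, by the combinatorics of its saddle connections \cite{Pan, DRT}. Hooper discovered that this fails in infinite genus. His surface $S_1$, built from two polygonal parabolas, has the lattice property and lies in a family of surfaces $S_c$ which all have the same saddle connections and codings of trajectories \cite{H1, H2}. The directions on $S_c$ and $S_1$ are related by a devil's staircase, so certain directions of $S_1$ open into intervals. The infinite staircase and other surfaces admit similar deformations, and these produce the ergodic invariant measures of the straight-line flow in many directions \cite{HHW, H3}.

These deformations were all built using a large affine automorphism group. We show that for periodic surfaces this is very nearly unavoidable. Let $\tilde X$ be an abelian cover of a closed surface $X$, and suppose $\tilde X$ has a deformation which opens a direction. The deformation need not be periodic, and no affine symmetry is assumed. By theorem \ref{thm:main}, $X$ has the lattice property or covers a twice-marked torus. By theorem \ref{thm:Z}, if $\tilde X$ is a $\Z$-cover then $X$ has the lattice property. Rigidity of generic periodic surfaces follows. The exception is real: every twice-marked torus has a cover which deforms, although most such tori have no affine symmetry other than $\pm I$. See theorem \ref{thm:examples}.

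Three questions are left open. We do not list the finitely many exceptional lattice surfaces in each stratum. We do not treat surfaces which, like $S_1$ itself, are not abelian covers. Finally, we show that a deformation opening no direction is affine only when closed geodesics span the deck group. This last condition holds generically.

Several ideas are borrowed. Comparing two structures through the signs of wedge products comes from \cite{H1}. The fixed ray argument of section \ref{sect:periodic} is familiar from the theory of positive harmonic functions on abelian groups. Finiteness is deduced from \cite{EMM}, in the manner of \cite{EFW}, and our use of the horocycle flow follows \cite{SW, W}. The dilation tori of section \ref{sect:families} were studied by Ghazouani \cite{G1}, and their return maps by Herman and Boshernitzan \cite{He, Bo}. Deformations of lattice surfaces through dilation surfaces are discussed in \cite{G2}. We claim no novelty for the surfaces in our examples.

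The next section contains definitions and statements. Section \ref{sect:periodic} replaces a deformation by a periodic one. Section \ref{sect:cylinders} shows that this forces a relation among moduli of cylinders, and section \ref{sect:balanced} classifies the surfaces satisfying the relation. The examples in section \ref{sect:families} may be read directly after section \ref{sect:cylinders}.

\section{Translation surfaces and their deformations}
\label{sect:background}

Let $S$ be a closed oriented surface and $\Sigma \subset S$ a non-empty finite set. A {\em dilation structure} on $(S,\Sigma)$ is built by gluing finitely many Euclidean triangles by maps $z \mapsto az+b$ with $a>0$, so that $\Sigma$ is the set of vertices. See \cite{DFG}. We call every point of $\Sigma$ {\em singular}, even if its cone angle is $2\pi$. Directions are well defined on such a surface. A loop $\gamma$ in $S \sm \Sigma$ acts on the developed image by a map $z \mapsto e^{h(\gamma)}z+b$, and this defines a class $h \in H^1(S \sm \Sigma;\R)$. We have a translation surface when $h=0$. In general, the cover determined by the kernel of $h$ is a translation surface, the {\em holonomy cover}.

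Saddle connections are oriented, and are considered up to isotopy fixing $\Sigma$. Straight segments cannot bound a bigon. Hence an isotopy class contains at most one saddle connection, and saddle connections intersect minimally. So the signs of crossings, the sequence of edges of a triangulation crossed, and the cyclic order at a singular point depend only on isotopy classes. We write $\hol(\sigma)$ for the developed vector of a path, and $(a,b)\wedge(c,d)=ad-bc$.

Let $X$ be a translation structure on $(S,\Sigma)$. Its cylinders are taken to be maximal with no singular points in their interiors. A cylinder has a core curve $\gamma$, circumference $w$, height $b$ and modulus $\mu=b/w$. When we discuss a direction $\theta$, we draw it pointing right and orient core curves accordingly. The direction is {\em completely periodic} if its cylinders fill $X$. The surface has the {\em lattice property} if the derivatives of its affine automorphisms preserving $\Sigma$ form a lattice. It {\em covers a twice-marked torus} if there is a translation covering from $X$ to a flat torus which sends $\Sigma$ into a set of two points.

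An {\em abelian cover} $\tilde X$ of $X$ is a connected regular cover, branched only over $\Sigma$, with abelian deck group $G$. We say {\em cylinders span} $G$ if the core curves of cylinders of $X$ span $G \otimes \R$. For a $\Z$-cover, this means that some cylinder lifts to an infinite strip.

Fix a triangulation $\T$ of $X$ by saddle connections and lift it to $\tilde X$. A {\em deformation} of $\tilde X$ is a translation structure $\tilde Y$, obtained by changing the shapes of the triangles, which satisfies the following.
\begin{itemize}
\item[(D1)] Every saddle connection of $\tilde X$ is a saddle connection of $\tilde Y$.
\item[(D2)] If two saddle connections of $\tilde X$ have positive wedge product in $\tilde X$, then they have positive wedge product in $\tilde Y$.
\end{itemize}
It is {\em affine} if $\hol_{\tilde Y}=A \circ \hol_{\tilde X}$ for a linear map $A$. The surfaces have the {\em same geodesics} if the converse of (D1) also holds. Our rigidity results do not require this converse, and our examples satisfy it.

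Directions of saddle connections are dense on $X$. By (D2), as the direction of a saddle connection in $\tilde X$ tends to $\theta$ strictly from above or from below, its direction in $\tilde Y$ tends to a limit $\theta^+$ or $\theta^-$. The arc $I_\theta=[\theta^-,\theta^+]$ has length less than $\pi$. It contains the $\tilde Y$-direction of every saddle connection with direction $\theta$ in $\tilde X$. Moreover,
\begin{equation}
\label{eq:order}
\theta_1 \wedge \theta_2>0 \quad \textrm{implies} \quad u \wedge v>0 \ \textrm{ for all } u \in I_{\theta_1},\ v \in I_{\theta_2}.
\end{equation}
The deformation {\em opens} $\theta$ if $\theta^- \neq \theta^+$. Such a deformation is not affine.

\begin{theorem}[Classification]
\label{thm:main}
Each stratum contains finitely many $\GL^+(2,\R)$ orbits of lattice surfaces with the following property. Suppose $X$ lies in none of these orbits and does not cover a twice-marked torus. Then no deformation of an abelian cover of $X$ opens a direction. If cylinders span the deck group, every deformation of the cover is affine.
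\end{theorem}

\begin{theorem}[Cyclic covers]
\label{thm:Z}
Let $\tilde X$ be a $\Z$-cover of $X$. Suppose that some deformation of $\tilde X$ opens a direction, or that a cylinder of $X$ lifts to a strip and $\tilde X$ has a non-affine deformation. Then $X$ has the lattice property.
\end{theorem}

\begin{corollary}[Generic rigidity]
\label{cor:generic}
In every stratum except that of twice-marked tori, there is an open set of full measure consisting of surfaces whose abelian covers have only affine deformations.
\end{corollary}

\begin{theorem}[Examples]
\label{thm:examples}
Each of the following has a one parameter family of deformations which open a direction and have the same geodesics.
\begin{enumerate}
\item A suitable abelian cover of $X$, whenever $X$ covers a twice-marked torus and $\Sigma$ is the full preimage of the two marked points.
\item A suitable $\Z$-cover of the regular $2n$-gon with opposite sides glued, for every odd $n \geq 3$.
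\end{enumerate}
\end{theorem}

For $n \geq 5$ the polygon surface has irrational trace field and so covers no torus. Thus neither exception in theorem \ref{thm:main} can be omitted.

\section{A periodic deformation}
\label{sect:periodic}

\begin{proposition}
\label{prop:periodic}
Let $\tilde Y$ be a deformation of an abelian cover of $X$, with arcs $I_\theta$. There is a dilation structure $Y$ on $(S,\Sigma)$, whose class $h$ factors through $G$, such that every saddle connection of $X$ with direction $\theta$ is a saddle connection of $Y$ with direction in $I_\theta$.
\end{proposition}

\begin{proof}
Let $K_\theta \subset \R^2$ be the closed cone over $I_\theta$. Consider the $\R^2$-valued cocycles $\omega$ on the lift of $\T$. They may be evaluated on paths joining singular points. Let $\K$ be the set of those for which $\omega(\sigma) \in K_\theta$ whenever $\sigma$ is a saddle connection of $\tilde X$ with direction $\theta$. This is a $G$-invariant convex cone, closed in the product topology, and it contains $\hol_{\tilde Y}$.

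Suppose $\sigma_1,\sigma_2,\sigma_3$ are the sides of a triangle in $\tilde X$. By equation \ref{eq:order}, the cone of $\sigma_1$ meets the negative of the cone of $\sigma_2$ only at zero. So there is a $c>0$ such that for all $\omega \in \K$,
$$|\omega(\sigma_3)|=|\omega(\sigma_1)+\omega(\sigma_2)| \geq c\,|\omega(\sigma_1)|.$$
Since $\tilde X$ is connected, the values of $|\omega|$ on any two edges of a triangulation are comparable, with constants independent of $\omega \in \K$. It follows that a non-zero $\omega \in \K$ vanishes on no saddle connection. It also follows that $\K$ has a compact convex base, cut out by a linear condition on the value at one edge.

By the Schauder--Tychonoff theorem, a generator $g$ of $G$ fixes a ray in $\K$. The vectors in $\K$ with the corresponding eigenvalue form a closed convex subcone, which is $G$-invariant because $G$ is abelian. Repeating this for each of finitely many generators, we obtain a non-zero $\omega \in \K$ and a homomorphism $h:G \to \R$ with $g^\ast \omega=e^{h(g)}\omega$ for all $g$.

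By equation \ref{eq:order}, $\omega$ turns each triangle of any triangulation of $X$ into a positively oriented triangle. So each triangulation yields a dilation structure with class $h$. If two triangulations differ by a flip, both diagonals cut the new quadrilateral into positively oriented triangles, so the two structures agree. Any two triangulations of $X$ are connected by flips \cite{BS}, and every saddle connection belongs to one.
\end{proof}

\section{Cylinders in an opened direction}
\label{sect:cylinders}

In this section $Y$ and $h$ are as in proposition \ref{prop:periodic}. Note that the $Y$-directions of saddle connections have the same limits $\theta^\pm$ as before. We will show that an opened direction has a very special form.

Suppose $\theta$ is completely periodic. A {\em spine} is a connected component of the union of the saddle connections parallel to $\theta$. We call $\theta$ {\em balanced} for $h$ if the spines can be labeled positive or negative so that the following hold.
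\begin{itemize}
\item[(B1)] Each cylinder $C_i$ has one boundary circle on a positive spine and the other on a negative spine.
\item[(B2)] There is a $c>0$ such that $h(\gamma_i)=\epsilon_i c/\mu_i$ for all $i$. Here $\epsilon_i=1$ if the top of $C_i$ lies on a positive spine, and $\epsilon_i=-1$ otherwise.
\end{itemize}

\begin{proposition}
\label{prop:balanced}
Every opened direction is completely periodic and balanced. In a direction which is not opened, $h$ vanishes on all core curves.
\end{proposition}

\subsection{Separatrices}

\begin{lemma}
\label{lem:itinerary}
Let $\ell$ be an infinite separatrix of $X$ in direction $\theta$, and let $\alpha \in I_\theta$. The ray $\ell_\alpha$ in $Y$, leaving the same corner of $\T$ in direction $\alpha$, crosses the same sequence of edges as $\ell$.
\end{lemma}

\begin{proof}
Given $N$, there are saddle connections of $X$ leaving this corner slightly above and slightly below $\ell$ which share its first $N$ crossings. They make the same crossings in $Y$, where $\alpha$ lies strictly between their directions.
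\end{proof}

\begin{lemma}
\label{lem:periodic}
An opened direction is completely periodic.
\end{lemma}

\begin{proof}
Otherwise there is an infinite separatrix $\ell$ in the opened direction $\theta$. It crosses some edge $e$ infinitely often. We orient $e$ upward. For $\alpha$ in the interior of $I_\theta$, let $x_n(\alpha) \in e$ be the $n$-th crossing of $e$ by $\ell_\alpha$. This is an increasing function of $\alpha$. Call its image $J_n$.

We claim that the intervals $J_n$ are disjoint. In $X$, consider the continuations of $\ell$ after its $n$-th and $m$-th crossings of $e$, and say the first starts below the second. They cannot cross the same edges forever, for then they would bound a strip without singular points and $\ell$ would not be infinite. So they separate at some vertex $w$, with the first passing below $w$ and the second above. Develop the common chain of triangles in $Y$. Let $y(\alpha)$ be the point where the line through $w$ with direction $\alpha$ meets the line of $e$. As $w$ lies ahead of $e$, the function $y$ is decreasing. So for $\alpha>\beta$,
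$$x_n(\alpha)<y(\alpha)<y(\beta)<x_m(\beta).$$
Letting $\alpha \to \theta^+$ and $\beta \to \theta^-$ proves the claim.

Now develop $Y$ along the itinerary of $\ell$. The copy $e_n$ of $e$ met at the $n$-th crossing cuts across the whole wedge of rays $\ell_\alpha$, and its direction does not depend on $n$. So the developed length of $J_n$ is a fixed multiple of the length $d_n$ of one chosen ray up to $e_n$. Let $k$ exceed the number of corners at every vertex. A segment cannot cross $k+1$ consecutive triangles while turning about a single vertex. So within the last $k+1$ triangles before $e_n$, the ray joins opposite sides of a quadrilateral formed by two triangles. These triangles have sizes comparable to $|e_n|$, and there are finitely many shapes. Hence $d_n/|e_n|$ is bounded below for large $n$. The disjoint intervals $J_n$ then each occupy a definite fraction of $e$, which is absurd.
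\end{proof}

\subsection{Cylinders}

\begin{lemma}
\label{lem:cylinder}
Let $C$ be a cylinder of $X$ in direction $\theta$, with core $\gamma$ and modulus $\mu$.
\begin{enumerate}
\item $h(\gamma)=0$ if and only if $\theta^-=\theta^+$.
\item If $h(\gamma) \geq 0$, the saddle connections on the top of $C$ have direction $\theta^+$ in $Y$, and those on the bottom have direction $\theta^-$. If $h(\gamma) \leq 0$, the roles are exchanged.
\item The number $|h(\gamma)|\,\mu$ depends only on $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate $C$ by saddle connections crossing it, and develop the universal cover of the corresponding annulus in $Y$. The core acts by $g(z)=az+b$, with $a=e^{h(\gamma)}$. Let $v$ be any developed bottom vertex and $t$ any top vertex. For every $n \in \Z$, the vector $g^n t-v$ belongs to a saddle connection, whose slope in $X$ is asymptotic to $\mu/n$. These vectors have distinct directions. The direction of $g^n t-v$ tends to $\theta^+$ as $n \to +\infty$, and that of $v-g^n t$ tends to $\theta^-$ as $n \to -\infty$.

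If $a=1$, both limits are the direction of $b$. If $a \neq 1$, place the origin at the fixed point of $g$. Then $g^n t-v=a^n t-v$, so $t$ and $v$ are linearly independent. For $a>1$, we find that $t$ has direction $\theta^+$ and $v$ has direction $\theta^-$. For $a<1$, we find that $-v$ has direction $\theta^+$ and $-t$ has direction $\theta^-$. This holds for all $t$ and $v$, and the boundary saddle connections have directions in $I_\theta$. Statements 1 and 2 follow.

When $a \neq 1$, the angle between $a^n t-v$ and $\theta^+$ is comparable to $e^{-n|h(\gamma)|}$ as $n \to +\infty$. Take two cylinders in direction $\theta$, and let $n_1,n_2 \to \infty$ with $n_1/n_2 \to \rho>\mu_1/\mu_2$. The first saddle connection is eventually closer to $\theta$ in $X$, so it is closer to $\theta^+$ in $Y$. Thus $\rho|h(\gamma_1)| \geq |h(\gamma_2)|$. Letting $\rho$ decrease gives $\mu_1|h(\gamma_1)| \geq \mu_2|h(\gamma_2)|$, and statement 3 follows by symmetry.
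\end{proof}

\begin{proof}[Proof of proposition \ref{prop:balanced}]
Suppose $\theta$ is opened. It is completely periodic by lemma \ref{lem:periodic}. Two horizontal saddle connections meeting at angle $\pi$ lie on a common boundary circle. So by lemma \ref{lem:cylinder}, all saddle connections in a spine have the same direction in $Y$, either $\theta^+$ or $\theta^-$. Label the spine accordingly. Then (B1), (B2) and the last assertion are the statements of that lemma.
\end{proof}

\subsection{Deformations which open no direction}

\begin{proposition}
\label{prop:affine}
If cylinders span $G$ and $\tilde Y$ opens no direction, then $\tilde Y$ is affine.
\end{proposition}

\begin{proof}
By proposition \ref{prop:balanced}, $h=0$, so $Y$ is a closed translation surface. Choose a direction $\theta$ of $X$ which has no saddle connections and is uniquely ergodic \cite{KMS}. By lemma \ref{lem:itinerary}, the separatrices of $Y$ in direction $\theta^+$ are infinite and have the same itineraries as those of $X$. So both flows are minimal and have the same finite itineraries.

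By unique ergodicity, every long itinerary crosses the edges $e$ with frequencies nearly proportional to $|\theta \wedge \hol_X(e)|$. On $Y$, the mean frequencies for Lebesgue measure are proportional to $|\theta^+ \wedge \hol_Y(e)|$. The signs agree, so $\theta^+ \wedge \hol_Y$ is a multiple of $\theta \wedge \hol_X$. Using two such directions, we get $\hol_Y=A \circ \hol_X$ for a linear map $A$.

Now each $I_\theta$ is the single direction $A\theta$. So each triangle of $\tilde Y$ is a dilate of the corresponding triangle of $A\tilde X$, and adjacent triangles are dilated by the same factor.
\end{proof}

\section{Balanced surfaces}
\label{sect:balanced}

For a closed translation surface $Z$, let $\Cyl(Z) \subset H_1(S \sm \Sigma;\R)$ be the span of all core curves. A non-zero linear functional $h$ on $\Cyl(Z)$ is {\em balanced} if every direction containing a core with $h(\gamma) \neq 0$ is completely periodic and balanced. We call $Z$ {\em balanced} if it has such a functional. This property is $\GL^+(2,\R)$ invariant. By propositions \ref{prop:periodic} and \ref{prop:balanced}, if a deformation of an abelian cover of $X$ opens a direction, then $X$ is balanced.

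We label the points of $\Sigma$, and use the following results on strata. They extend to marked points by passing to covers branched over them. Let $p:H^1(S,\Sigma) \to H^1(S)$ be the natural map.
\begin{itemize}
\item A closed $\GL^+(2,\R)$ invariant set is a finite union of {\em affine invariant submanifolds}. These are orbit closures, and are immersed manifolds defined in period coordinates by real linear equations \cite[Theorems 2.1 and 2.2]{EMM}.
\item If $T$ is the real tangent space of such a submanifold $\M$, then $p(T)$ is symplectic \cite{AEM}.
\item If $\dim p(T)=2$, then on every surface in $\M$, every direction containing a cylinder is completely periodic \cite[Theorem 1.5]{W}.
\item A surface with closed orbit has the lattice property. This is due to Smillie; see \cite{SW}.
\end{itemize}

\begin{theorem}[Balanced surfaces]
\label{thm:balanced}
Let $\M$ be an affine invariant submanifold in which balanced surfaces are dense. Then $\M$ is a closed orbit, or $\M$ has complex dimension three and all its surfaces cover twice-marked tori. If some surface with dense orbit in $\M$ has a balanced functional taking values in a cyclic group on core curves, then $\M$ is a closed orbit.
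\end{theorem}

We first record two consequences of balance. For $A \subset \Sigma$, let $\partial A \in H_1(S \sm \Sigma)$ be the sum of small counterclockwise loops about the points of $A$. We use the same notation for a spine. Then $\partial A$ is the sum of the cores of the cylinders whose top lies on $A$, minus the sum of those whose bottom lies on $A$. So in a balanced direction,
\begin{equation}
\label{eq:spine}
h(\partial A)=\pm c \sum_{C_i \textrm{ adjacent to } A} \frac{1}{\mu_i},
\end{equation}
where the sign is the label of $A$. Summing $\partial A$ over the positive spines shows that $\sum \epsilon_i \gamma_i$ is trivial in $H_1(S)$. Let $N_i(\delta)$ be the signed number of times a closed curve $\delta$ crosses $C_i$ upward. Then
\begin{equation}
\label{eq:null}
\sum_i \epsilon_i N_i(\delta)=0 \qquad \textrm{for every } \delta.
\end{equation}

\subsection{A continuous family of functionals}

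Let $\U \subset \M$ be the set of points, away from self-intersections, where $\dim \Cyl(Z)$ is largest. Cylinders persist under small perturbations. So $\U$ is open, invariant and dense, and $\Cyl=\Cyl(Z)$ is locally constant on $\U$. Since there is a dense orbit, the collection of subsets $A \subset \Sigma$ with $\partial A \in \Cyl$ is constant on $\U$. We call the list of values $h(\partial A)$ on these subsets the {\em residue} of $h$.

By equation \ref{eq:spine}, a balanced functional has non-zero residue. We {\em normalize} it so that $\max |h(\partial A)|=1$. The same equation then gives
\begin{equation}
\label{eq:bound}
|h(\gamma)| \leq 1 \qquad \textrm{for every core curve } \gamma.
\end{equation}

\begin{lemma}
\label{lem:closed}
Suppose $Z_n \to Z$ in $\U$, and $h_n$ is a normalized balanced functional on $Z_n$. Then a subsequence of $h_n$ converges to a normalized balanced functional on $Z$.
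\end{lemma}

\begin{proof}
Near $Z$, the space $\Cyl$ has a fixed basis of core curves. By equation \ref{eq:bound}, we may assume $h_n \to h$. Suppose $h(\gamma) \neq 0$ for a cylinder of $Z$. This cylinder persists on $Z_n$, where its direction is balanced with constants $c_n \to c>0$.

By (B2) and equation \ref{eq:bound}, all cylinders of $Z_n$ in this direction have modulus at least $c_n$. Their areas are bounded above, and their circumferences are bounded below. So their circumferences and heights are all bounded above and below. These decompositions are therefore described by saddle connections of bounded length, and along a subsequence they have the same combinatorics. No cylinder or saddle connection degenerates in the limit. Hence the direction is completely periodic on $Z$, and (B1) and (B2) pass to the limit.
\end{proof}

Balanced surfaces are dense, so every surface in $\U$ is balanced. Choose a surface with dense orbit, which necessarily lies in $\U$, and a normalized balanced functional on it. Let $r$ be its residue. Transporting this functional along the orbit and applying the lemma, we see that every $Z \in \U$ has a balanced functional $h_Z$ with residue $r$.

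This functional is unique. Indeed, consider a completely periodic direction. If $r(\partial A)=0$ for all its spines, then $h_Z$ vanishes on its cores by equation \ref{eq:spine}. Otherwise the direction is balanced, and that equation determines the labels and the constant $c$ from $r$ and the moduli. In all other directions, $h_Z$ vanishes on cores. By uniqueness and the lemma, $h_Z$ is continuous in $Z$ and constant along $\GL^+(2,\R)$ orbits.

Call $Z \in \U$ {\em generic} if the following hold.
\begin{itemize}
\item[(G1)] Parallel saddle connections of $Z$ remain parallel on nearby surfaces in $\M$.
\item[(G2)] Every rational linear relation among the moduli in a completely periodic direction remains true on nearby surfaces in $\M$.
\end{itemize}
The other surfaces lie in countably many proper real analytic subsets, so generic surfaces are dense.

\begin{lemma}
\label{lem:rank}
$\dim p(T)=2$.
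\end{lemma}

\begin{proof}
Let $Z$ be generic, and rotate it so that the horizontal direction is balanced. Write its period class as $x+iy$. For $\xi \in T$, the horizontal saddle connections $\sigma$ remain parallel on $Z+it\xi$, so $\xi(\sigma)/x(\sigma)$ does not depend on $\sigma$. Thus $T=\R x \oplus T_0$, where classes in $T_0$ vanish on all horizontal saddle connections. Such classes are combinations of the classes dual to the disjoint horizontal cores. So $p(T_0)$ is an isotropic subspace of codimension at most one in the symplectic space $p(T)$.
\end{proof}

It follows that every direction containing a cylinder is completely periodic. At a generic surface, each such decomposition persists nearby. So (B2) and equation \ref{eq:spine} show that $h_Z$ is real analytic near every generic surface.

\subsection{Moving the singular points}

Let $R=T \cap \ker p$, which we view as a space of functions on $\Sigma$ modulo constants. If $R=0$, then $\M$ is a closed orbit. Assume from now on that $v \in R$ is non-zero. For small $z \in \C$, the surface $Z+zv \in \M$ is obtained by moving each singular point $q$ by $z\,v(q)$ while keeping absolute periods fixed. Write $\partial_z$ for the derivative of a function along $t \mapsto Z+tzv$, and $\partial_x$, $\partial_y$ for the cases $z=1$, $z=i$.

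Suppose $Z$ is generic and horizontally periodic. By (G1), $v$ is constant on each spine. Let $d_i$ be its value on the top of $C_i$ minus its value on the bottom. Then $Z+itv$ has heights $b_i+td_i$, and $Z+tv$ is obtained by sliding the top of each $C_i$ to the right by $td_i$. The $d_i$ are not all zero, since $v$ is not constant. As area depends only on absolute periods,
\begin{equation}
\label{eq:area}
\sum_i w_i d_i=0.
\end{equation}

\begin{lemma}[Twisting]
\label{lem:twist}
For such a surface and every $\delta \in \Cyl$,
$$\partial_x h(\delta)=\sum_i \frac{d_i}{w_i}\,h_Z(\gamma_i)\,N_i(\delta).$$
\end{lemma}

\begin{proof}
For ${\bf s}=(s_i)$, let $Z({\bf s})$ be the marked surface obtained by sliding the top of $C_i$ by $s_iw_i$. Let ${\bf m}=(\mu_i)$ and ${\bf a}=(d_i/w_i)$. Then $Z(s{\bf m})$ is the horocycle orbit of $Z$, and $Z+tv=Z(t{\bf a})$.

The moduli of $Z+itv$ are ${\bf m}+t{\bf a}$. So by (G2), ${\bf a}$ satisfies every rational relation satisfied by ${\bf m}$. Fix a small $t$. By Kronecker's theorem, there is a sequence of reals $s$ and integer vectors ${\bf n}$ with $s{\bf m}-{\bf n} \to t{\bf a}$. The surface $Z(s{\bf m}-{\bf n})$ differs from $Z(s{\bf m})$ only by Dehn twists in the marking, so
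$$h_{Z(s{\bf m}-{\bf n})}(\delta)=h_Z(\delta)-\sum_i n_i\,N_i(\delta)\,h_Z(\gamma_i).$$
Substitute $n_i=s\mu_i-td_i/w_i+o(1)$. The coefficient of $s$ is $\sum \mu_i h_Z(\gamma_i) N_i(\delta)$. This vanishes, either because all $h_Z(\gamma_i)$ are zero or by (B2) and equation \ref{eq:null}. Continuity of $h$ gives the result.
\end{proof}

\begin{lemma}
\label{lem:kappa}
At each generic $Z$ there is a number $\kappa \neq 0$ such that
\begin{equation}
\label{eq:kappa}
\partial_z h(\delta)=\kappa \; \hol(\delta) \wedge z \qquad \textrm{for all $z \in \C$ and $\delta \in \Cyl$.}
\end{equation}
\end{lemma}

\begin{proof}
Moving the singular points parallel to a cylinder changes no modulus in its direction. So for each cylinder $C$ with core $\gamma$, there is a number $\kappa(C)$ with $\partial_z h(\gamma)=\kappa(C)\,\hol(\gamma) \wedge z$. We must show that these numbers are equal and non-zero.

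Rotate so that the horizontal direction is periodic, and set $\kappa_i=\kappa(C_i)$. If this direction is balanced, then $h(\gamma_i)=\epsilon_i c\,w_i/b_i$, and so
\begin{equation}
\label{eq:kappa_i}
\kappa_i=\epsilon_i\,\partial_y\Big(\frac{c}{b_i}\Big)=\frac{\epsilon_i\,\partial_y c}{b_i}-\frac{\epsilon_i c\,d_i}{b_i^2}.
\end{equation}
Hence $d_i h(\gamma_i)/w_i=\epsilon_i\,\partial_y c-\kappa_i b_i$. Lemma \ref{lem:twist} and equation \ref{eq:null} now give
$$\partial_x h(\delta)=-\sum_i \kappa_i b_i N_i(\delta).$$
This is also true if the direction is not balanced, since then all $h(\gamma_i)$ vanish near $Z$ and both sides are zero.

Apply this to the core $\gamma'$ of a non-horizontal cylinder $C'$, oriented upward. The left side is $-\kappa(C')$ times the vertical holonomy of $\gamma'$. Thus
$$\kappa(C')=\frac{\sum_i \kappa_i\, b_i N_i(\gamma')}{\sum_i b_i N_i(\gamma')},$$
an average with positive weights over the horizontal cylinders which $C'$ crosses. The same holds with the two directions exchanged. The intersection graph of the cylinders in two periodic directions is finite and connected. By the maximum principle, $\kappa$ is constant on it. So $\kappa(C)$ does not depend on $C$.

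If $\kappa=0$, apply equation \ref{eq:kappa_i} in a balanced direction. It shows that $d_i/b_i$ is independent of $i$. By equation \ref{eq:area} all $d_i$ vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:balanced}]
We begin with the last statement. We may build $h_Z$ from the given functional. Then its values on core curves lie in a fixed discrete group, so $h_Z$ is locally constant. By lemma \ref{lem:kappa}, this forces $R=0$.

Now suppose $R \neq 0$, and fix a generic $Z$. By analyticity, equation \ref{eq:kappa} holds on a neighborhood of $Z$, with $\kappa$ an analytic function. The vectors $\hol(\delta)$ do not change along $Z+zv$, and they span $\R^2$. So equality of the mixed partial derivatives of $h$ gives $\partial_x \kappa=\partial_y \kappa=0$. Also, since $\kappa \neq 0$, every periodic direction of $Z$ is balanced.

Rotate one such direction to be horizontal. Integrating $\partial_y h(\gamma_i)=\kappa w_i$ along $Z+itv$, we find constants $k_i$ such that
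$$c(t)=\epsilon_i\,(b_i+td_i)(\kappa t+k_i) \qquad \textrm{for every } i.$$
Comparing coefficients of $t^2$ shows that $\epsilon_i d_i$ is independent of $i$. After rescaling $v$ and adding a constant, $v$ equals $1$ on positive spines and $0$ on negative spines. This applies to every non-zero element of $R$, so $R=\R v$ and $\M$ has dimension three.

Now $d_i=\epsilon_i$, and both signs occur by equation \ref{eq:area}. The quadratic $c(t)$ vanishes at every $-\epsilon_i b_i$, so it has one negative and one positive root. Therefore $b_i$ takes one value $b_+$ when $\epsilon_i=1$ and one value $b_-$ when $\epsilon_i=-1$. It follows that a path joining two singular points with the same value of $v$ has vertical holonomy in $(b_++b_-)\Z$.

Such paths generate the subgroup $H=\ker v \subset H_1(S,\Sigma;\Z)$. Repeating the argument in a second periodic direction shows that $\hol(H)$ is a lattice. The kernel of $\hol$ on $H$ is exactly the part of $H$ annihilated by $T=\langle x,y,v \rangle$. Since $H$ and $T$ are locally constant along $\M$, the group $\hol(H)$ has rank two on every surface in $\M$. It contains the absolute periods, so it spans $\R^2$ and is a lattice. The developing map then descends to a covering of $\R^2/\hol(H)$ which sends $\Sigma$ into two points.
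\end{proof}

\subsection{Proofs of the rigidity theorems}

\begin{proof}[Proof of theorem \ref{thm:main}]
The closure of the set of balanced surfaces in a stratum is a finite union of affine invariant submanifolds. After discarding redundant ones, balanced surfaces are dense in each. By theorem \ref{thm:balanced}, each is the orbit of a lattice surface or consists of covers of twice-marked tori. A surface outside them is not balanced, so no deformation of an abelian cover opens a direction. The last statement is proposition \ref{prop:affine}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:Z}]
By proposition \ref{prop:affine}, in both cases some deformation opens a direction. The resulting balanced functional factors through $\Z$. Apply the last statement of theorem \ref{thm:balanced} to the orbit closure of $X$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:generic}]
A once-marked torus is not balanced, since (B1) requires two spines. The remaining strata have dimension at least four. By theorem \ref{thm:balanced}, their balanced surfaces lie in a closed set of measure zero.

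Every component of a stratum contains a surface consisting of one horizontal cylinder \cite{Zo}. There, each horizontal saddle connection appears on both boundary circles, and joining the midpoints of its two copies gives a closed geodesic. These curves and the core span $H_1(S \sm \Sigma;\R)$. The condition $\Cyl(X)=H_1(S \sm \Sigma;\R)$ is open and invariant, so by ergodicity it holds on a set of full measure. Now apply proposition \ref{prop:affine}.
\end{proof}

\section{Two families of deformations}
\label{sect:families}

We will build closed dilation surfaces $Y$ and pass to their holonomy covers. For these, condition (D2) is automatic.

\begin{lemma}
\label{lem:order}
Suppose every saddle connection of $X$ is a saddle connection of a dilation structure $Y$ on $(S,\Sigma)$. Then the holonomy cover of $Y$ is a deformation of the corresponding cover of $X$.
\end{lemma}

\begin{proof}
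For two saddle connections which cross, the sign of the wedge product is the sign of the crossing, so it is the same in $X$ and $Y$. Now suppose $\sigma_1 \wedge \sigma_2>0$ in $X$. Approximating dense separatrices, choose a saddle connection $\tau$ with direction between $\sigma_1$ and $\sigma_2$ which crosses both. Then choose $\tau'$ with direction between $\sigma_2$ and $-\sigma_1$ which crosses all three. In $Y$, the vectors $\sigma_1$, $\tau$, $\sigma_2$ lie in the half-plane $\{u:u \wedge \tau'>0\}$, and $\sigma_1 \wedge \tau$ and $\tau \wedge \sigma_2$ are positive. Hence $\sigma_1 \wedge \sigma_2>0$.
\end{proof}

In particular, section \ref{sect:cylinders} applies to such a $Y$.

\subsection{Twice-marked tori}

Up to an affine map, a twice-marked torus is $X=\R^2/\Z^2$ with marked points $p=0$ and $q=(\alpha,\beta)$, where $0 \leq \alpha<1$ and $0<\beta<1$. It has horizontal cylinders $C_1$ and $C_2$ of heights $\beta$ and $1-\beta$. For $k \in \R$ and $b>0$, consider the map on $\R \times [0,b]$ given by
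$$(x,y) \mapsto \Big(\frac{e^{kx}-1}{k},\ \big(y-\tfrac{b}{2}\big)e^{kx}\Big),$$
where the first coordinate is $x$ if $k=0$. It conjugates the unit translation to a dilation of ratio $e^k$. It sends the top and bottom lines into lines of slopes $kb/2$ and $-kb/2$.

For $s \in \R$, apply this map to $C_1$ with $k=s(1-\beta)$ and to $C_2$ with $k=-s\beta$. The boundary saddle connections to be identified remain parallel, so we may glue them by dilations. This gives a continuous family $Y_s$ with $Y_0=X$ and all cone angles $2\pi$. Its class $h_s$ takes the values $s(1-\beta)$ and $-s\beta$ on the two cores. Comparing lengths of glued edges gives the value $s\alpha$ on a vertical loop with $\alpha<x<1$. Thus $h_s=sh_1$, where
\begin{equation}
\label{eq:torus}
h_1(\gamma)=\hol_X(\eta) \wedge \hol_X(\gamma)+\gamma \cdot \eta.
\end{equation}
Here $\eta$ is any arc from $p$ to $q$; the right side does not depend on this choice. On a loop about $q$, the value of $h_1$ is $\pm 1$.

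\begin{proposition}
\label{prop:tori}
The surfaces $Y_s$ all have the same saddle connections.
\end{proposition}

\begin{proof}
The set of $s$ for which an isotopy class $\sigma$ contains a saddle connection is open. We show it is closed. Otherwise $\sigma$ is a saddle connection on $Y_{s_n}$, for non-zero $s_n \to s$, and degenerates on $Y_s$ to a straight chain of at least two saddle connections. The chain visits some singular point twice, so it lies on a closed leaf $L$, which is an essential simple curve. If $L$ contains only one singular point, then the simple loop $\sigma$ represents a proper multiple of $L$ in $H_1(S;\Z)$. This is impossible.

So $L$ consists of saddle connections $\sigma_1$ from $p$ to $q$ and $\sigma_2$ from $q$ to $p$. Let $\gamma$ be the core of the annulus $S \sm L$. We claim $h_1(\gamma)=0$. If $s=0$, use equation \ref{eq:torus} with $\eta=\sigma_1$. If $s \neq 0$ and $h_1(\gamma) \neq 0$, the two boundaries of the annulus develop into parallel lines invariant under a dilation with a fixed point. These lines coincide. But a saddle connection transverse to $L$ contains a segment with both endpoints on the boundary of the annulus, a contradiction.

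Hence on $Y_{s_n}$ the curve $\gamma$ acts by a translation $u$. Developing the two boundaries gives
$$u=u_1+u_2=\lambda\,(u_1+e^{\pm s_n}u_2),$$
where $u_1,u_2$ are vectors of $\sigma_1,\sigma_2$ and $\lambda>0$. Since $s_n \neq 0$, the vectors $u_1$ and $u_2$ are parallel. So for large $n$ the chain is still straight on $Y_{s_n}$, and $\sigma$ is not a saddle connection there.
\end{proof}

For $s \neq 0$, the horizontal direction is opened by lemma \ref{lem:cylinder}. Now suppose $X' \to X$ is a covering whose singular set is the full preimage of $\{p,q\}$. The saddle connections of $X'$, and of the pullback of $Y_s$, are the lifts of those downstairs. This proves statement 1 of theorem \ref{thm:examples}.

\subsection{Regular polygons}

Let $n \geq 3$ be odd, and let $\alpha,\beta>0$ satisfy $\alpha+\beta=\pi/n$. Inscribe a $2n$-gon in the unit circle, with a horizontal top side, whose sides subtend the angles $2\alpha$ and $2\beta$ alternately. Opposite sides are parallel and of different types. Glue them by dilations to obtain $Y$. When $\alpha=\beta$, we get the regular $2n$-gon surface $X$. The class $h$ of $Y$ is $\log(\sin\alpha/\sin\beta)$ times a fixed integral class, so the holonomy cover is a fixed $\Z$-cover.

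\begin{proposition}
\label{prop:polygons}
$X$ and $Y$ have the same saddle connections.
\end{proposition}

\begin{proof}
Horizontal diagonals cut the polygon into isosceles trapezoids. Suppose a trapezoid has legs subtending $2\alpha$, whose midpoints make angle $\phi$ with the vertical axis. Its height is $2\sin\phi\sin\alpha$ and its mean width is $2\sin\phi\cos\alpha$, so their ratio is $\cot\alpha$. After rescaling, it glues to the opposite trapezoid to form a Euclidean cylinder of modulus $1/(\cot\alpha+\cot\beta)$. As these moduli are equal, $Y$ has an affine automorphism which performs one Dehn twist in each horizontal cylinder. Rotation by $2\pi/n$ is another automorphism. Their isotopy classes do not depend on $\alpha$.

On $X$, their derivatives generate the projective Veech group, a lattice whose two cusps are the horizontal and vertical directions \cite{V1, V2}. So every saddle connection of $X$ is the image of a horizontal or vertical one under the group generated by these two maps. The horizontal and vertical ones are sides or diagonals of the polygon, and hence are saddle connections of $Y$. Therefore every saddle connection of $X$ is one of $Y$.

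Conversely, let $\sigma$ be a saddle connection of $Y$. The triangles of $\T$ which it crosses form an abstract polygon $D$. For the metric of $X$, the shortest path in $D$ joining the ends of $\sigma$ is a chain of saddle connections $\nu_1,\ldots,\nu_k$. They meet at interior angles of at least $\pi$, and they are also straight in $Y$.

Since $X$ is a lattice surface, the separatrix at angle exactly $\pi$ from $\nu_j$ is a saddle connection, lying with $\nu_j$ on the boundary of a cylinder. By lemma \ref{lem:cylinder}, the angle between these two is still $\pi$ in $Y$. Cyclic orders are preserved, so the angle from $\nu_j$ to $\nu_{j+1}$ is at least $\pi$ in $Y$. Thus the chain is also the shortest path in $D$ for the metric developed from $Y$. That path is $\sigma$, so $k=1$.
\end{proof}

When $\alpha \neq \beta$, the class $h$ is non-zero on the core of the vertical cylinder through the top side. By lemma \ref{lem:cylinder}, the vertical direction is opened. This completes the proof of theorem \ref{thm:examples}.

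\end{document}
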